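# Second-order quantifiers in doctrines of linear logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in linear logic without exponentials, impredicative second-order quantifiers can be constructed, at the level of proofs, from finite limits and colimits. Let $\mathcal C$ be a closed symmetric monoidal or $*$-autonomous category with finite limits and colimits, and let $\mathcal C[p]$ be its free extension by one object. We prove that $\mathcal C\to\mathcal C[p]$ has a left and a right adjoint, and that all structure-preserving functors preserve them. This is a proof-relevant, linear form of Pitts' uniform interpolation theorem. It follows that every such $\mathcal C$ is the category of closed types of a model of second-order multiplicative-additive linear logic, intuitionistic or classical respectively. Examples include sets, finite sets, and finite-dimensional vector spaces. By contrast, an argument of Reynolds shows that for cartesian closed categories and closed LNL adjunctions, no supply of limits and colimits suffices.

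## 1. Introduction

In categorical logic, a propositional connective is a universal property inside one category, whereas a quantifier is an adjoint functor between two categories. A model of a second-order, or *polymorphic*, calculus therefore needs a category of types in $n$ variables for every $n$, with adjoints to the inclusion of each in the next. Models of propositional calculi occur throughout mathematics. Models of polymorphism are much scarcer, and have mostly been built one at a time, from realizability, domains, coherence spaces, or games.

Nevertheless, every propositional model comes with a candidate. The *doctrines* of [Shu23] describe many kinds of structured category uniformly, and provide free constructions for all of them. In particular, any model $\mathcal C$ of a doctrine has a free extension $\mathcal C[p]$ by a new object. Its objects are formulas in a variable $p$ with constants from $\mathcal C$, and its morphisms are proofs modulo the equations of the doctrine. We can ask whether this extension *already* has quantifiers. That is, for each formula $B$, are there objects $\forall p.B$ and $\exists p.B$ of $\mathcal C$ with bijections
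$$\mathcal C(U,\forall p.B)\cong \mathcal C[p](U,B)\qquad\qquad \mathcal C(\exists p.B,U)\cong\mathcal C[p](B,U)$$
natural in $U\in\mathcal C$? For intuitionistic logic, two well-known theorems give opposite answers.

- If we retain only provability, the answer is yes. This is Pitts' uniform interpolation theorem [Pit92], which makes every Heyting algebra a model of second-order propositional logic.
- If we retain proofs, the answer is no. A positive answer would give a set-theoretic model of polymorphism, which Reynolds showed to be impossible [Rey84, RP93].

In this paper we show that the answer is yes, *for proofs*, once contraction is removed. For the following five doctrines from [Shu23, Table 2], each equipped with finite limits and colimits, the outcome is:

| Doctrine | Free extensions have quantifiers |
|---|---|
| closed symmetric monoidal categories | always |
| $*$-autonomous categories | always |
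| cartesian closed categories | not in general |
| closed LNL adjunctions | not in general |
| $*$-autonomous closed LNL adjunctions | not in general |

The table is unchanged if "finite" is replaced by "$\kappa$-small" for any regular cardinal $\kappa$. The first two rows are our main result (Theorem 2.3), and the other three follow from Reynolds' argument. The main result has the following consequences.

- Every finitely complete and cocomplete closed symmetric monoidal category is the category of closed types of a model of second-order intuitionistic multiplicative-additive linear logic. In particular, linear polymorphism has a model whose closed types are all sets, and whose linear implication is the full function space.
- Every finitely complete $*$-autonomous category is the category of closed types of a model of the classical version.
- Second-order formulas and proofs can be translated into quantifier-free ones that use finite limits and colimits. The translation respects substitution and $\beta\eta$-equality.
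- With countable limits and colimits, these models also interpret Lafont's soft exponential, and hence a logic that captures polynomial time.

Syntactic proofs of uniform interpolation form a disjunction over the possible last rules of a cut-free derivation. One proof may have several last rules, so at the level of proofs we replace this disjunction by a colimit. To iterate quantifiers we must then treat formulas containing limits and colimits, and such formulas depend on proofs.

We handle this semantically. The main tool is a gluing construction whose input is an *ideal* of a lax monoidal functor (Section 4). We apply it to the ideal of proofs that begin by using a hypothesis (Section 6). The universal property of $\mathcal C[p]$ then gives a recursion for its hom-sets, every step of which can be performed inside $\mathcal C$ (Section 7). The classical case follows by a Chu construction (Section 8).

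## 2. Doctrines with quantifiers

Fix an infinite regular cardinal $\kappa$. A **$\kappa$-limit** is a limit over a category with fewer than $\kappa$ arrows, and dually. The main case is $\kappa=\omega$.

**Definition 2.1.** A **closed model** is a closed symmetric monoidal category with $\kappa$-limits and $\kappa$-colimits. A **morphism** of closed models is a strong symmetric monoidal functor preserving $\multimap$, $\kappa$-limits, and $\kappa$-colimits. A **classical model** is a closed model with a dualizing object $\bot$, and its morphisms must also preserve $\bot$ up to a specified isomorphism.

We write $\mathbf 1$ for the monoidal unit, $\top$ and $0$ for terminal and initial objects, and $+$ for coproducts. The models that we extend are assumed small; large examples are included by enlarging the universe.

Both kinds of model are the algebras for small doctrines in the sense of [Shu23, §5]. By [Shu23, Theorem 7.4], any sketch for a small doctrine has a completion, such that restriction is an equivalence between the groupoids of maps from the completion and from the sketch into any model. Apply this to the sketch consisting of $\mathcal C$, with its universal cones marked, and one further object $p$. We obtain a morphism $i:\mathcal C\to\mathcal C[p]$ and, for each model $\mathcal D$, an equivalence of groupoids
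$$\mathrm{Mor}(\mathcal C[p],\mathcal D)\;\simeq\;\mathrm{Mor}(\mathcal C,\mathcal D)\times\mathrm{core}(\mathcal D).\tag{2.1}$$
Here $\mathcal D$ need only be locally small, since any set of its objects lies in a small full submodel. A morphism $f:\mathcal C\to\mathcal C'$ extends to a morphism $\mathcal C[p]\to\mathcal C'[p]$ fixing $p$, which we also call $f$.

**Definition 2.2.** A doctrine **has quantifiers** if:

1. For every model $\mathcal C$, the functor $i:\mathcal C\to\mathcal C[p]$ has a left adjoint $\exists$ and a right adjoint $\forall$.
2. For every morphism $f:\mathcal C\to\mathcal C'$ and every $B\in\mathcal C[p]$, the Beck–Chevalley maps $f\forall B\to\forall fB$ and $\exists fB\to f\exists B$ are invertible.

**Theorem 2.3.** *For every $\kappa$, the doctrines of closed models and of classical models have quantifiers.*

The proof occupies Sections 4–8. We will use (2.1) mainly in the following form.

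**Lemma 2.4.** *Let $Q:\mathcal G\to\mathcal C[p]$ be a morphism of models that is an isofibration. Suppose given a morphism $s_0:\mathcal C\to\mathcal G$ over $i$ and an object of $\mathcal G$ over $p$. Then $Q$ has a section $s$ that is a morphism of models and extends these data, up to isomorphisms lying over identities.*

*Proof.* By (2.1), the data extend to a morphism $s$, and there is a compatible isomorphism $Qs\cong 1$. Transport $s$ along this isomorphism. ∎

**Definition 2.5.** Let $\mathcal C$ be a closed model. We define **formulas** inductively. Each formula $B$ denotes an object of $\mathcal C[p]$ and has an ordinal **size** $|B|$.

- Each $U\in\mathcal C$ is a formula of size $0$, called a **constant**.
- The object $p$ is a formula of size $1$.
- If $X,Y$ are formulas, then $X\otimes Y$ and $X\multimap Y$ are formulas of size $|X|+|Y|+1$.
- Given a $\kappa$-small diagram in $\mathcal C[p]$ and a formula $Y_j$ for each of its objects, any limit or colimit of it is a formula of size $(\sup_j|Y_j|)+1$.

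A **context** is a finite list of formulas. It denotes their tensor product, and its size is the sum of theirs.

All sums of ordinals are natural (Hessenberg) sums, which are commutative and strictly monotone in each argument. When $\kappa=\omega$, all sizes are finite. Note that the arrows of a diagram are arbitrary and do not contribute to the size.

Every object of $\mathcal C[p]$ is isomorphic to a formula. Indeed, such objects form a full replete submodel, whose inclusion has a section by Lemma 2.4.

## 3. Relation to the literature

At the level of provability, uniform interpolation for contraction-free logics, including linear logic without exponentials, was proved by Alizadeh, Derakhshan, and Ono [ADO14], using Pitts' method. That result determines when a proof of $U\vdash B$ exists, whereas Theorem 2.3 determines the set of all such proofs. Proof-relevant forms of *Craig* interpolation are due to Čubrić [Čub94] for bicartesian closed categories and to Saurin [Sau25] for linear logic. There the interpolant depends on the proof being factored. Here one interpolant serves for every $U$ and every proof, and the factorization is unique.

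Particular models of linear polymorphism have long been known, starting with Girard's [Gir86]. The closest result to ours is that of Nguyễn [Ngu19], who shows that coherence spaces give a *finite* semantics of second-order multiplicative-additive linear logic. Pistone and Tranchini [PT21] eliminate quantifiers from types of a special form using Yoneda isomorphisms. Pitts [Pit87] and Seely [See90] embed a given polymorphic model in a topos. Our theorem starts from an arbitrary propositional model, applies to all formulas, and does not enlarge the category of closed types.

The use of gluing to study free categories follows Lafont [Laf88]; see also [Shu21]. Our variant was suggested by A. Day's doubling construction [ADay70], which proves Whitman's condition for free lattices. The recursion it yields is akin to Joyal's form of that condition for free bicompletions [Joy95]. The underlying category of factorizations is a bigluing category in the sense of [Shu15], and our ideals are a commutative, functorial form of Smith ideals [Hov14]. The Chu construction has been used before to translate classical into intuitionistic linear logic; see for instance [AJ26].

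We now record why contraction must be excluded. The argument is that of [Rey84, RP93], applied to free extensions. For an LNL adjunction $\mathsf F\dashv\mathsf U$, the new object $p$ is linear, and we ask for an adjoint between the linear categories.

**Proposition 3.1.** *Consider the doctrine of cartesian closed categories, of closed LNL adjunctions, or of $*$-autonomous closed LNL adjunctions, in each case with $\kappa$-limits and $\kappa$-colimits. There is a model $\mathcal C$ for which $\mathcal C\to\mathcal C[p]$ has no right adjoint.*

*Proof.* Let $\mathcal S$ be the essentially small category of sets of cardinality less than $\beth_\kappa$. It is closed under exponentials, subsets, $\kappa$-limits, and $\kappa$-colimits. For $\mathcal C$ we take, respectively, $\mathcal S$ itself, its identity adjunction, or the adjunction $\mathcal S\rightleftarrows\mathcal S\times\mathcal S^{\mathrm{op}}=\mathrm{Chu}(\mathcal S,1)$ with $\mathsf FX=(X,1)$ and $\mathsf U(X,X')=X$.

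Let $\mathcal N$ be the cartesian closed category of nonlinear objects of $\mathcal C[p]$. Put $P=p$ in the first case and $P=\mathsf Up$ otherwise, and define
$$TX=(X\to2)\to2\qquad\qquad D=(TP\to P)\to P.$$
In the LNL cases $D\cong\mathsf U(\mathsf F(TP\to P)\multimap p)$. Thus, in all cases, a right adjoint would give a set $W\in\mathcal S$ and a universal arrow $\varepsilon:iW\to D$ in $\mathcal N$. The term
$$t\;\mapsto\;\lambda a.\,a\big(T(\lambda w.\,\varepsilon\,w\,a)(t)\big)$$
defines a map $iTW\to D$, which factors as $\varepsilon\circ i\alpha$ for some $\alpha:TW\to W$.

Given a $T$-algebra $a:TX\to X$ in $\mathcal S$, there is a retraction $r:\mathcal C[p]\to\mathcal C$ with $rP\cong X$. By the definition of $\alpha$, the function $w\mapsto(r\varepsilon)\,w\,a$ is a homomorphism $(W,\alpha)\to(X,a)$. So $(W,\alpha)$ is weakly initial, and the joint equalizer $W_0$ of all its endomorphisms is an initial $T$-algebra in $\mathcal S$. Lambek's lemma gives $W_0\cong TW_0$, contradicting Cantor's theorem. ∎

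## 4. Gluing along an ideal

In this section, $\mathcal F$ is any closed model, $\mathcal V$ is a complete and cocomplete closed symmetric monoidal category, and $H:\mathcal F\to\mathcal V$ is a lax symmetric monoidal functor preserving $\kappa$-limits.

We describe maps in $\mathcal V$ by expressions that are linear in each variable, so that equations abbreviate commutative diagrams. We write $h\cdot h'$ for the product $HA\otimes HB\to H(A\otimes B)$ and $f_*$ for the action of a morphism $f$. Associativity and symmetry isomorphisms are suppressed.

**Definition 4.1.** An **ideal** of $H$ is a functor $L:\mathcal F\to\mathcal V$ with a natural transformation $\partial:L\to H$ and a natural, associative, unital action $LA\otimes HB\to L(A\otimes B)$, such that
$$\partial(\ell\cdot h)=\partial\ell\cdot h\tag{4.1}$$
$$\ell\cdot\partial\ell'=\partial\ell\cdot\ell'.\tag{4.2}$$
In (4.2), the left action is obtained from the right action by symmetry. We do not require $\partial$ to be monic.

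**Definition 4.2.** The **gluing** $\mathrm{Gl}(L)$ is the following symmetric multicategory. An object $(A,M)$ consists of $A\in\mathcal F$ and a factorization
$$LA\xrightarrow{\ \iota\ }M\xrightarrow{\ \pi\ }HA$$
of $\partial$. A morphism $(A_1,M_1),\dots,(A_k,M_k)\to(B,M')$ is a pair of maps $f:\bigotimes_jA_j\to B$ and $\varphi:\bigotimes_jM_j\to M'$ such that
$$\pi\varphi(m_1,\dots,m_k)=f_*(\pi m_1\cdots\pi m_k)\tag{G1}$$
and, in each of the $k$ positions,
$$\varphi(m_1,\dots,\iota\ell,\dots,m_k)=\iota f_*(\pi m_1\cdots\ell\cdots\pi m_k).\tag{G2}$$

Composition is componentwise, and clearly preserves (G1). At an input of the inner morphism, (G2) for a composite follows from (G2) for both morphisms. At any other input, it follows from (G2) for the outer morphism and (G1) for the inner one.

**Proposition 4.3.** *The multicategory $\mathrm{Gl}(L)$ is a closed model, and its projection to $\mathcal F$ is a morphism of models and an isofibration.*

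*Proof.* We construct each operation over the corresponding one in $\mathcal F$.

*Tensor products.* Given $k\ge0$ objects $(A_j,M_j)$, let $A=\bigotimes_jA_j$. Let $Q$ be the quotient of $LA+\bigotimes_jM_j$ by the relations
$$m_1\otimes\cdots\otimes\iota\ell\otimes\cdots\otimes m_k\;\sim\;\pi m_1\cdots\ell\cdots\pi m_k,\tag{4.3}$$
one for each position. The first summand gives $\iota:LA\to Q$. By (4.1), the map $\partial$ and the product of the maps $\pi$ induce $\pi:Q\to HA$. The second summand gives a morphism from the list of the $(A_j,M_j)$ to $(A,Q)$.

We check that this morphism is universal in the presence of further inputs, whose variables we denote by $\vec m$. Let $(f,\varphi)$ be a morphism out of the $(A_j,M_j)$ and these further inputs. A factorization $(f,\psi)$ through $(A,Q)$ must agree with $\varphi$ on the second summand. On the first summand, (G2) forces
$$\psi(\iota\ell,\vec m)=\iota f_*(\ell\cdot\pi\vec m).$$
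These formulas respect (4.3) by (G2) for $\varphi$. They satisfy (G1) by (G1) for $\varphi$ and (4.1). Finally, (G2) at a further input holds on the second summand because it holds for $\varphi$, and on the first summand by (4.2). Thus $\mathrm{Gl}(L)$ is representable, hence a symmetric monoidal category [Her00].

*Internal homs.* We define $(A,M)\multimap(B,M')=(A\multimap B,P)$. Here $P$ is the subobject of $H(A\multimap B)\times(M\multimap M')$ consisting of the pairs $(h,\varphi)$ such that
$$\pi\varphi(m)=\mathrm{ev}_*(h\cdot\pi m)\qquad\qquad\varphi(\iota\ell)=\iota\,\mathrm{ev}_*(h\cdot\ell).\tag{4.4}$$
Its structure maps are
$$\pi(h,\varphi)=h\qquad\qquad\iota\ell'=\big(\partial\ell',\;m\mapsto\iota\,\mathrm{ev}_*(\ell'\cdot\pi m)\big).$$
The latter pair lies in $P$ by (4.1) and (4.2).

Consider a pair $(f,\psi)$ with last input $(A,M)$ and output $(B,M')$. Its transpose consists of the transpose $\hat f$ of $f$ and the map $\vec m\mapsto(\hat f_*\pi\vec m,\psi(\vec m,-))$, whose first component is forced by (G1). This map lands in $P$ exactly when $\psi$ satisfies (G1), and (G2) at the last input. It satisfies (G2) exactly when $\psi$ does so at the other inputs. This is the required universal property.

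*Limits and colimits.* Since $H$ preserves $\kappa$-limits, the limit of a diagram $(A_j,M_j)$ is $(\lim A_j,\lim M_j)$. Its colimit is $(\operatorname{colim}A_j,Q)$, where $Q$ is the pushout of
$$L(\operatorname{colim}A_j)\longleftarrow\operatorname{colim}LA_j\longrightarrow\operatorname{colim}M_j.\tag{4.5}$$
Both universal properties are immediate. Lastly, a factorization of $\partial$ can be transported along an isomorphism of $\mathcal F$, so the projection is an isofibration. ∎

We will use two kinds of object of $\mathrm{Gl}(L)$.

- The **full** object on $A$ is $\overline A=(A,HA)$, with $\iota=\partial$ and $\pi=1$. The assignment $A\mapsto\overline A$ is a lax symmetric monoidal section of the projection.
- The **free** object on a map $W\to HA$ is $\langle A,W\rangle=(A,LA+W)$.

**Lemma 4.4.** *The functor $\langle-,-\rangle:(\mathcal V\downarrow H)\to\mathrm{Gl}(L)$ is strong symmetric monoidal and preserves $\kappa$-colimits, where these are computed componentwise in $\mathcal V\downarrow H$. If the canonical map $H(A\multimap B)\to(W\multimap HB)$ is invertible, then*
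$$\langle A,W\rangle\multimap(B,M')\;\cong\;(A\multimap B,\;W\multimap M').$$

*Proof.* Consider a morphism whose inputs are free. Its values on any summand involving $L$ are forced by (G2), and the different ways of forcing them agree by (4.2). Thus it amounts to a pair of maps $\bigotimes A_j\to B$ and $\bigotimes W_j\to M'$ satisfying (G1). The first statement follows by the Yoneda lemma.

For the second, (4.4) determines $\varphi$ on the summand $LA$ and imposes no further condition there. So $P$ is the pullback of $H(A\multimap B)$ and $W\multimap M'$ over $W\multimap HB$. ∎

When $L=0$, the category $\mathrm{Gl}(L)$ is the ordinary Artin gluing $\mathcal V\downarrow H$.

## 5. The hom-objects of a free extension

Until the end of Section 7, $\mathcal C$ is a closed model and $\mathcal F=\mathcal C[p]$.

Let $\widehat{\mathcal C}$ be the category of presheaves on $\mathcal C$ that take $\kappa$-colimits to limits. It is complete, cocomplete, and closed symmetric monoidal, and the Yoneda embedding $\mathcal C\to\widehat{\mathcal C}$ is a morphism of closed models [BDay70, BDay72, Kel82]. We regard $\mathcal C$ as a full replete subcategory of $\widehat{\mathcal C}$. As such, it is closed under $\otimes$, $\multimap$, $\kappa$-limits, and $\kappa$-colimits.

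For $X,Y\in\mathcal F$, define the **hom-object** $[X,Y]\in\widehat{\mathcal C}$ by
$$[X,Y](U)=\mathcal F(iU\otimes X,Y).$$
This makes $\mathcal F$ a symmetric monoidal $\widehat{\mathcal C}$-enriched category. The right adjoint $\forall$ exists precisely when each $[\mathbf 1,B]$ lies in $\mathcal C$, and then $\forall B=[\mathbf 1,B]$.

**Lemma 5.1.** *The functor $i$ is fully faithful.*

*Proof.* It is faithful because it has a retraction, sending $p$ to $\mathbf 1$. For fullness we use Lafont's argument. Take $\mathcal V=\widehat{\mathcal C}$, $H=[\mathbf 1,-]$, and $L=0$. By Lemma 4.4 and the description of limits, $s_0U=\langle iU,U\rangle$ is a morphism of models. By Lemma 2.4 it extends to a section. So any $b:iU\to iU'$ underlies a morphism $(b,u):s_0U\to s_0U'$, and (G1) says that $b=iu$. ∎

From now on we omit $i$, so that $[U,U']=U\multimap U'$ for constants $U,U'$.

Let $\mathcal M$ be the category of enriched functors $\mathcal F\to\widehat{\mathcal C}$. We write $h^Z=[Z,-]$, and $W\cdot\Phi$ for the pointwise tensor of $\Phi\in\mathcal M$ with $W\in\widehat{\mathcal C}$. We need three standard facts [BDay70, Kel82].

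- Colimits in $\mathcal M$ are pointwise, and maps $W\cdot h^Z\to\Phi$ correspond to maps $W\to\Phi Z$.
- Day convolution $*$ is a symmetric monoidal structure on $\mathcal M$. It preserves colimits and the operations $W\cdot(-)$ in each variable, and $h^Z*h^{Z'}\cong h^{Z\otimes Z'}$. Maps $\Phi*\Psi\to\Xi$ correspond to enriched natural families $\Phi X\otimes\Psi Y\to\Xi(X\otimes Y)$.
- Let $J:\mathcal M\to\mathcal M$ be restriction to $\mathcal C$ followed by enriched left Kan extension. It preserves colimits and the operations $W\cdot(-)$. By Lemma 5.1 it is a coreflection, its counit $J\Phi\to\Phi$ is invertible at each constant, and $Jh^U\cong h^U$ for constant $U$.

We say that **$\exists Z$ exists** if $Z$ has a reflection $Z\to\exists Z$ into $\mathcal C$. Since $\mathcal C$ is closed under $\multimap$, this implies $[\exists Z,U]\cong[Z,U]$ for all constants $U$. Hence $Jh^Z\cong h^{\exists Z}$.

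**Definition 5.2.** Let $\mathcal M_{<\beta}$ be the closure under $\kappa$-colimits of the functors $W\cdot h^Z$, where $W\in\mathcal C$ and $Z$ is a context with $|Z|<\beta$.

We say that **quantifiers exist below $\alpha$** if, for all contexts $Z$ and formulas $B$:

1. $[Z,B]\in\mathcal C$ whenever $|Z|+|B|<\alpha$, and
2. $\exists Z$ exists whenever $|Z|<\alpha$.

**Lemma 5.3.** *Let $\Phi\in\mathcal M_{<\beta}$, and suppose quantifiers exist below $\alpha$.*

1. *If $\Psi\in\mathcal M_{<\gamma}$, or $\Psi=h^Z$ with $|Z|=\gamma$, then $\Phi*\Psi\in\mathcal M_{<\beta+\gamma}$.*
2. *If $\beta+|B|\le\alpha$, then $\Phi B\in\mathcal C$.*
3. *If $\beta\le\alpha$, then $J\Phi\in\mathcal M_{<1}$.*

*Proof.* All three operations preserve colimits, so it suffices to consider generators. On these they give $(W\otimes W')\cdot h^{Z\otimes Z'}$, $W\otimes[Z,B]$, and $W\cdot h^{\exists Z}$ respectively. ∎

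**Lemma 5.4.** *Every $\Psi\in\mathcal M_{<1}$ has a reflection $\Psi\to h^E$ into the full subcategory $\{h^Z\mid Z\in\mathcal F\}$, and $E$ is a constant.*

*Proof.* We must show that $Z\mapsto\mathcal M(\Psi,h^Z)$ is represented by a constant. If $\Psi=W\cdot h^U$, this set is $\mathcal F(W\otimes Z,U)$, so $E=W\multimap U$. If $\Psi=\operatorname{colim}_j\Psi_j$, then $E=\lim_jE_j$. ∎

## 6. Resolutions of contexts

Call a formula **prime** if it is $p$, an internal hom, or a limit. A prime has size at least $1$. Fix a context of primes $N=(N_i)_{i\in I}$, and for $S\subseteq I$ write $N_S$ for the corresponding subcontext.

Let $\mathcal V$ be the category of families $(M_S)_{S\subseteq I}$ of objects of $\widehat{\mathcal C}$. We call $S$ the **degree**. This category is complete, cocomplete, and closed symmetric monoidal, with
$$(M\otimes M')_S=\coprod_{S=T\sqcup T'}M_T\otimes M'_{T'}\qquad\qquad(M\multimap M')_S=\prod_{T\cap S=\emptyset}M_T\multimap M'_{S\sqcup T}.$$
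Put $H_S=h^{N_S}$. The isomorphisms $H_S*H_T\cong H_{S\sqcup T}$ make $HB=([N_S,B])_S$ a lax symmetric monoidal functor $\mathcal F\to\mathcal V$, which preserves limits. Let $g_i:\mathbf 1\to H_{\{i\}}(N_i)$ name the identity of $N_i$.

An element of $H_S(B)$ is a proof of $B$ from the hypotheses in $S$. We want an ideal whose elements are proofs that begin by using some of these hypotheses. A function can be used by applying it, and a limit by projecting from it. Any nonempty group of hypotheses can also be used by deriving a constant from it.

**Definition 6.1.** A **resolution** of $N$ consists of objects $L_S\in\mathcal M$, with $L_\emptyset=0$, together with the following data.

1. Maps $\partial:L_S\to H_S$ and an associative, unital action $L_S*H_T\to L_{S\sqcup T}$ satisfying (4.1) and (4.2). Thus the $L_S$ form an ideal $L$ of $H$.
2. For each $N_i=X\multimap Y$, maps $e_i:H_T(X)\to L_{T\sqcup\{i\}}(Y)$ for $i\notin T$, such that
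$$\partial e_i(a)=\mathrm{ev}_*(g_i\cdot a)\qquad\qquad e_i(\partial\ell)=\mathrm{ev}_*(g_i\cdot\ell).\tag{6.1}$$
3. For each $N_i=\lim_jY_j$, a cone $e_{ij}:\mathbf 1\to L_{\{i\}}(Y_j)$ such that $\partial e_{ij}$ names the projection $N_i\to Y_j$.

We call the $e_i$ and $e_{ij}$ **eliminators**. For each $S\neq\emptyset$ we require:

- **(R1)** $JL_S\cong h^{E_S}$ for some constant $E_S$.
- **(R2)** If $J\Psi\cong h^U$ for some constant $U$, then a map $L_S\to\Psi$ is determined by its values on the eliminators landing in degree $S$ and on the products $L_T*H_{S\setminus T}$ with $T\subsetneq S$.

**Lemma 6.2.** *If quantifiers exist below $|N|$, then $N$ has a resolution with $L_S\in\mathcal M_{<|N_S|}$ for all $S$.*

*Proof.* Let $S\ne\emptyset$, and suppose all the data have been constructed in degrees properly contained in $S$. Form the coproduct in $\mathcal M$ of:

- $L_T*H_{S\setminus T}$, for each $T\subsetneq S$;
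- $H_{S\setminus\{i\}}(X)\cdot h^Y$, for each $i\in S$ with $N_i=X\multimap Y$;
- $\operatorname{colim}_jh^{Y_j}$, if $S=\{i\}$ and $N_i=\lim_jY_j$.

These summands supply the action and the eliminators in degree $S$. Let $\Lambda$ be the quotient that imposes:

- associativity of the action, as a pair of maps out of $L_T*H_{T'}*H_{T''}$, for each partition $S=T\sqcup T'\sqcup T''$ into nonempty sets;
- equation (4.2), as a pair of maps out of $L_T*L_{T'}$, for each partition $S=T\sqcup T'$ into nonempty sets;
- the second equation of (6.1), as a pair of maps out of $L_{S\setminus\{i\}}(X)\cdot h^Y$, for each $i\in S$ with $N_i=X\multimap Y$.

The instances of associativity and (4.2) with an empty part hold automatically, since $L_\emptyset=0$ and $H_\emptyset$ is the unit of $*$.

If $N_i=X\multimap Y$, then $|N_{S\setminus\{i\}}|+|X|<|N_S|$. So $H_{S\setminus\{i\}}(X)$ lies in $\mathcal C$ by hypothesis, and $L_{S\setminus\{i\}}(X)$ does by Lemma 5.3(2). The formulas $Y$ and $Y_j$ above are smaller than $N_i$. Together with Lemma 5.3(1), this shows that $\Lambda\in\mathcal M_{<|N_S|}$.

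Equation (4.1) and the prescribed values of $\partial$ on eliminators define a map from each summand to $H_S$. These maps respect the three relations, by (4.1) in smaller degrees. They therefore induce $\partial:\Lambda\to H_S$.

By Lemmas 5.3(3) and 5.4, $J\Lambda$ lies in $\mathcal M_{<1}$ and has a reflection $h^E$ with $E$ constant. Define $L_S$ to be the pushout of
$$\Lambda\longleftarrow J\Lambda\longrightarrow h^E.\tag{6.2}$$
Since $|N_S|\ge1$, it lies in $\mathcal M_{<|N_S|}$. Since $H_S$ is representable, the composite $J\Lambda\to\Lambda\to H_S$ factors uniquely through $h^E$. So $\partial$ extends to $L_S$, and all the required equations hold in degree $S$.

The functor $J$ preserves the pushout (6.2) and inverts its left leg. Hence $JL_S\cong h^E$, which is (R1).

For (R2), two maps $L_S\to\Psi$ with the same values on eliminators and products agree on $\Lambda$. Their restrictions to $h^E$ therefore agree on $J\Lambda$. Since $J$ is a coreflection, these restrictions lift to maps $h^E\to J\Psi\cong h^U$ that still agree on $J\Lambda$. Since $J\Lambda\to h^E$ is a reflection, the lifts are equal. ∎

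The next theorem takes the place of cut elimination.

**Theorem 6.3.** *Let $L$ be a resolution of $N$. Then the following canonical maps are isomorphisms in $\widehat{\mathcal C}$.*

**(a)** *For a constant $U$ and $I\ne\emptyset$, the map $L_I(U)\to[N,U]$. Thus $\exists N$ exists and is $E_I$.*

**(b)** *The map $L_I(p)+\mathbf 1\to[N,p]$ if $N$ is the one-element context $(p)$, and the map $L_I(p)\to[N,p]$ otherwise.*

**(c)** *The map to $[N,A\otimes B]$ from the quotient of*
$$L_I(A\otimes B)\;+\coprod_{I=S\sqcup T}[N_S,A]\otimes[N_T,B]$$
*by the relations $\partial\ell\otimes h\sim\ell\cdot h$ on $L_S(A)\otimes[N_T,B]$ and $h\otimes\partial\ell\sim h\cdot\ell$ on $[N_S,A]\otimes L_T(B)$.*

**(d)** *For a $\kappa$-colimit, the map to $[N,\operatorname{colim}_jB_j]$ from the pushout of*
$$L_I(\operatorname{colim}_jB_j)\longleftarrow\operatorname{colim}_jL_I(B_j)\longrightarrow\operatorname{colim}_j[N,B_j].$$

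*Proof.* We construct a section of $\mathrm{Gl}(L)\to\mathcal F$ and compare it with $B\mapsto\overline B$.

*The section.* For a constant $U$, let $s_0U=\langle U,U\rangle$, where the second $U$ is placed in degree $\emptyset$. By Lemma 4.4, $s_0$ is strong monoidal and preserves $\kappa$-colimits.

The component of $s_0U$ in degree $\emptyset$ is $U$. In degree $S\neq\emptyset$ it is $L_S(U)$, which by (R1) is $E_S\multimap U$ as an enriched functor of $U$. Each of these functors preserves $\kappa$-limits and the operations $U'\multimap(-)$. Since $H(U'\multimap B)\cong U'\multimap HB$, Lemma 4.4 shows that $s_0$ preserves internal homs as well as $\kappa$-limits. So it is a morphism of models.

Let $W\in\mathcal V$ be $\mathbf 1$ in each degree $\{i\}$ for which $N_i$ is the formula $p$, and $0$ elsewhere. The elements $g_i$ give a map $W\to Hp$. By Lemma 2.4, there is a section $s$ that is a morphism of models, extends $s_0$, and has $sp=\langle p,W\rangle$. Write $sB=(B,MB)$. Then $M:\mathcal F\to\mathcal V$ is lax symmetric monoidal, and we denote its product by a dot as well.

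*Lifting the hypotheses.* Each $g_i$ lifts along $\pi$ to an element $x_i$ of $M(N_i)$ in degree $\{i\}$.

- If $N_i=p$, take the corresponding generator of $W$.
- If $N_i=X\multimap Y$, then $sN_i\cong sX\multimap sY$. Take $x_i=(g_i,\;m\mapsto\iota e_i(\pi m))$. The two conditions (4.4) follow from the two equations (6.1).
- If $N_i=\lim_jY_j$, then $MN_i\cong\lim_jMY_j$. Take $x_i=(\iota e_{ij})_j$.

*Lifting all proofs.* We define $\rho:HB\to MB$ as follows. An element of $H_S(B)$ at stage $U\in\mathcal C$ is a map $b:U\otimes N_S\to B$. Let $u:U\to M(U)_\emptyset$ be the identity, and put
$$\rho(b)=b_*\Big(u\cdot\prod_{i\in S}x_i\Big).$$
This is natural in $U$ because $s$ extends $s_0$. It is natural and monoidal in $B$ because $M$ is a lax symmetric monoidal functor. We have $\rho g_i=x_i$, and (G1) gives $\pi\rho=1$.

*Compatibility with the ideal.* We claim that $\rho\partial=\iota$. By (G2) and $\pi\rho=1$ for the first equation, and by (4.1) for the second,
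$$\iota(\ell\cdot h)=\iota\ell\cdot\rho h\qquad\qquad\rho\partial(\ell\cdot h)=\rho\partial\ell\cdot\rho h.\tag{6.3}$$
The action of $H_\emptyset$ through $\rho$ makes each $M_S=M(-)_S$ an enriched functor. By (6.3), both $\iota$ and $\rho\partial$ are maps $L_S\to M_S$ in $\mathcal M$. For $S\ne\emptyset$, the map $\iota$ is invertible at constants, so $JM_S\cong h^{E_S}$. We may therefore use (R2), arguing by induction on $S$.

The two maps agree on products by (6.3) and the induction hypothesis. On eliminators we have
$$\rho\partial e_i(a)=\mathrm{ev}_*(x_i\cdot\rho a)=\iota e_i(\pi\rho a)=\iota e_i(a),$$
$$\rho\partial e_{ij}=(\mathrm{pr}_j)_*x_i=\iota e_{ij}.$$
This proves the claim.

*Conclusion.* The maps $\rho:\overline B\to sB$ and $\pi:sB\to\overline B$ are now morphisms of $\mathrm{Gl}(L)$. They are natural and monoidal in $B$, and $\pi\rho=1$. Hence the comparison maps
$$\overline A\otimes\overline B\to\overline{A\otimes B}\qquad\qquad\operatorname{colim}_j\overline{B_j}\to\overline{\operatorname{colim}_jB_j}$$
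are retracts of the corresponding maps for $s$, which are invertible. So they are invertible too. Reading off degree $I$ from (4.3) and (4.5) gives (c) and (d).

If $B$ is a constant or $p$, then $sB$ is free. The map $\rho\pi$ is the identity on the summand $LB$ by the claim, and on the generators by the definition of $\rho$. So $sB\cong\overline B$, which in degree $I$ gives (a) and (b). ∎

## 7. The quantifiers of a closed model

The cases not covered by Theorem 6.3 correspond to the invertible rules of the sequent calculus. For a constant $U$, the universal properties give
$$
\begin{aligned}
[Z\otimes U,B]&\cong U\multimap[Z,B] &\qquad \exists(Z\otimes U)&\cong\exists Z\otimes U\\
[Z\otimes\operatorname{colim}_jX_j,B]&\cong\lim_j[Z\otimes X_j,B] & \exists(Z\otimes\operatorname{colim}_jX_j)&\cong\operatorname{colim}_j\exists(Z\otimes X_j)\\
[Z,X\multimap Y]&\cong[Z\otimes X,Y] & [Z,\lim_jY_j]&\cong\lim_j[Z,Y_j].
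\end{aligned}\tag{7.1}
$$
In the two formulas for $\exists$, the left side exists whenever the right side does.

**Proposition 7.1.** *Every hom-object $[Z,B]$ lies in $\mathcal C$, and every $\exists Z$ exists. Thus $i:\mathcal C\to\mathcal C[p]$ has both adjoints.*

*Proof.* Suppose inductively that quantifiers exist below $\alpha$. We must treat $[Z,B]$ when $|Z|+|B|=\alpha$, and $\exists Z$ when $|Z|=\alpha$.

By the first line of (7.1), we may remove all constants from $Z$ without changing its size. If an entry of $Z$ is a tensor product, we replace it by its two factors, which lowers the size. If an entry is a colimit, or if $B$ is a hom or a limit, then (7.1) again reduces to smaller sizes. So we may assume that $Z=N$ is a context of primes, and that $B$ is a constant, $p$, a tensor product, or a colimit.

Since $|N|\le\alpha$, Lemma 6.2 provides a resolution $L$. If $N$ is empty then $\exists N=\mathbf 1$ and $[N,U]=U$. Otherwise $\exists N$ exists by Theorem 6.3(a).

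In all remaining cases, Theorem 6.3 builds $[N,B]$ by tensor products and $\kappa$-colimits from $\mathbf 1$ and objects of the forms
$$L_I(B),\qquad L_S(B'),\qquad[N_S,B'],$$
where $B'$ is an immediate subformula of $B$. The first two lie in $\mathcal C$ by Lemma 5.3(2). The third does because $|N_S|+|B'|<\alpha$. Hence $[N,B]\in\mathcal C$. ∎

This recursion uses only operations that morphisms of models preserve, which is the reason for the Beck–Chevalley condition.

**Proposition 7.2.** *For any morphism $f:\mathcal C\to\mathcal C'$ of closed models, the comparison maps*
$$c:f[Z,B]\to[fZ,fB]\qquad\qquad d:\exists fZ\to f\exists Z$$
*are invertible.*

*Proof.* The functor $f$ takes formulas to formulas of the same shape and size. We use the induction of Proposition 7.1, and suppose that $c$ and $d$ are invertible in sizes below $\alpha$. The isomorphisms (7.1) commute with $c$ and $d$. So we may again assume that $Z=N$ consists of primes and that $B$ is a constant, $p$, a tensor product, or a colimit. If $N$ is empty, the claims for $\exists N$ and $[N,U]$ are trivial.

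The functor $f$ extends to a cocontinuous strong monoidal functor $\widehat{\mathcal C}\to\widehat{\mathcal C'}$. Apply this to the values of an object of $\mathcal M$, and then take the left Kan extension along the enriched functor given by $c$. This defines a cocontinuous strong monoidal functor $f_!:\mathcal M\to\mathcal M'$ with
$$f_!(W\cdot h^Z)\cong fW\cdot h^{fZ}.$$
There are natural maps
$$u:f(\Phi X)\to(f_!\Phi)(fX)\qquad\qquad v:f_!J\Phi\to Jf_!\Phi.$$
The first is the unit of the Kan extension. The second exists because $f_!J\Phi$ is left Kan extended from $\mathcal C'$.

The domains and codomains of $u$ and $v$ are cocontinuous in $\Phi$, and for $\Phi=W\cdot h^Z$ they are induced by $c$ and $d$. So for $\Phi\in\mathcal M_{<\beta}$, the map $u$ is invertible if $\beta+|X|\le\alpha$, and $v$ is invertible if $\beta\le\alpha$.

Let $L$ and $L'$ be the resolutions of $N$ and $fN$ from Lemma 6.2. By induction on $S$, we construct isomorphisms $f_!L_S\cong L'_S$ compatible with $\partial$, the actions, and the eliminators.

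Consider the objects in the presentation of $\Lambda$. Those built from $L_T$, $H_T$, and $h^{Y_j}$ by convolution and colimits are sent by $f_!$ to their counterparts for $\Lambda'$, by the induction on $S$. The others are $H_T(X)\cdot h^Y$ and $L_T(X)\cdot h^Y$ with $|N_T|+|X|<\alpha$, and these are sent to their counterparts because $c$ and $u$ are invertible. The maps in the presentation are composed from $\partial$, the action in smaller degrees, the $g_i$, and evaluation, so they also correspond. Thus $f_!\Lambda\cong\Lambda'$.

Next, $v$ gives $f_!J\Lambda\cong J\Lambda'$. The reflection in Lemma 5.4 is computed by $\multimap$ and $\kappa$-limits in $\mathcal C$, so $f_!$ preserves it. Hence $f_!$ takes the pushout (6.2) defining $L_S$ to the one defining $L'_S$. This completes the construction.

In particular $fE_I\cong E'_I$, compatibly with the maps from $fN$. By Theorem 6.3(a), this says that $d$ is invertible at $N$.

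Finally, the maps $u$ and $c$ compare the image under $f$ of the presentation of $[N,B]$ in Theorem 6.3 with the presentation of $[fN,fB]$. They are invertible on each of the terms $L_I(B)$, $L_S(B')$, and $[N_S,B']$. So $c$ is invertible at $(N,B)$. ∎

Taking $Z$ empty in $c$ gives the Beck–Chevalley condition for $\forall$. This proves Theorem 2.3 for closed models.

## 8. The classical case

We recall the Chu construction [Bar79, Bar91]. For an object $K$ of a closed model $\mathcal D$, the objects of $\mathrm{Chu}(\mathcal D,K)$ are pairs $(A^+,A^-)$ with a map $A^+\otimes A^-\to K$. A morphism is a pair of maps $A^+\to B^+$ and $B^-\to A^-$ that are adjoint for these pairings. This category is $*$-autonomous. Its duality exchanges the components, and
$$A\otimes B=\Big(A^+\otimes B^+,\;(A^+\multimap B^-)\times_{(A^+\otimes B^+)\multimap K}(B^+\multimap A^-)\Big).$$
Its $\kappa$-limits are $(\lim A_j^+,\operatorname{colim}A_j^-)$, so it is a classical model. These formulas have two consequences.

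- A morphism of closed models $r:\mathcal D\to\mathcal D'$ induces a morphism of classical models $\mathrm{Chu}(r):\mathrm{Chu}(\mathcal D,K)\to\mathrm{Chu}(\mathcal D',rK)$.
- If $\mathcal D$ is classical, then $A\mapsto(A,A^*)$ is a morphism of classical models $\eta:\mathcal D\to\mathrm{Chu}(\mathcal D,\bot)$, pseudonatural in $\mathcal D$. Indeed, for such objects the pullback above is a pullback of isomorphisms.

**Proposition 8.1.** *The doctrine of classical models has quantifiers.*

*Proof.* Let $\mathcal C$ be a classical model. Write $\mathcal F_*$ for its free classical extension by an object $p$, and $\mathcal F$ for its free closed extension by an object $q$.

Let $r:\mathcal F\to\mathcal F_*$ be the morphism of closed models under $\mathcal C$ with $rq=p$. Let
$$k:\mathcal F_*\to\mathrm{Chu}(\mathcal F,\bot)$$
be the morphism of classical models that restricts to $\mathrm{Chu}(i)\circ\eta$ on $\mathcal C$ and has $kp=(q,\,q\multimap\bot)$. The morphisms $\mathrm{Chu}(r)\circ k$ and $\eta$ agree up to canonical isomorphism on $\mathcal C$ and on $p$. By (2.1), they are isomorphic.

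Let $B^+$ be the first component of $kB$. Then $(-)^+:\mathcal F_*\to\mathcal F$ is a functor under $\mathcal C$, and there is a natural isomorphism $r(B^+)\cong B$ under $\mathcal C$. So for $U\in\mathcal C$, the composite
$$\mathcal F_*(U,B)\xrightarrow{(-)^+}\mathcal F(U,B^+)\xrightarrow{\ r\ }\mathcal F_*(U,B)\tag{8.1}$$
is the identity, naturally in $U$. The middle presheaf is representable by Proposition 7.1. Idempotents split in $\mathcal C$, since it has equalizers. Hence $\mathcal F_*(-,B)$ is represented by a retract $\forall B$ of $\forall(B^+)$.

Now let $f:\mathcal C\to\mathcal C'$ be a morphism of classical models. The morphisms $r$ and $k$, and the isomorphism $\mathrm{Chu}(r)\circ k\cong\eta$, commute with the extensions of $f$. By (2.1) this need only be checked on $\mathcal C$ and on the generator, where it holds by definition. So $f$ induces a map from the retraction (8.1) for $B$ to the one for $fB$.

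The Beck–Chevalley map for $B$ is therefore a retract of the one for $B^+$, which is invertible by Proposition 7.2. The statements about the left adjoint follow by setting $\exists B=(\forall(B^*))^*$. ∎

This completes the proof of Theorem 2.3.

## 9. Models of linear polymorphism

We use Seely's notion of a model of polymorphism [See87, See90], omitting higher kinds and exponentials.

**Definition 9.1.** A closed or classical **polymorphic model** consists of models $\mathcal P_n$ of that kind for $n\ge0$, with distinguished objects $p_1,\dots,p_n\in\mathcal P_n$, and the following structure.

1. For each $m$-tuple $\sigma$ of objects of $\mathcal P_n$, there is a **substitution** morphism $\sigma^*:\mathcal P_m\to\mathcal P_n$ taking $p_j$ to $\sigma_j$, functorially in $\sigma$.
2. Each weakening $\mathcal P_n\to\mathcal P_{n+1}$ has left and right adjoints, which satisfy the Beck–Chevalley condition for all substitutions.

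We call $\mathcal P_0$ its category of **closed types**.

**Corollary 9.2.** *Every closed or classical model $\mathcal C$ is equivalent to the category of closed types of a polymorphic model of the same kind. Every morphism of models extends to these polymorphic models and preserves their quantifiers. If $\mathcal C$ has finite hom-sets, so does every $\mathcal P_n$.*

*Proof.* Take $\mathcal P_n=\mathcal C[p_1,\dots,p_n]$. To make substitution strictly functorial, construct it as the model with chosen operations that is freely generated by a morphism from $\mathcal C$ and $n$ objects.

By the universal properties, $\mathcal P_0\simeq\mathcal C$ and $\mathcal P_{n+1}\simeq\mathcal P_n[p]$. Theorem 2.3, applied to $\mathcal P_n$, gives the adjoints. Applied to $\sigma^*$, it gives the Beck–Chevalley condition. Applied to the extensions of a morphism $\mathcal C\to\mathcal C'$, it gives the second statement. The third follows inductively from
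$$\mathcal P_{n+1}(X,Y)\cong\mathcal P_n\big(\mathbf 1,\forall(X\multimap Y)\big).\qquad∎$$

**Remark 9.3.** Take $\kappa=\omega$ and let $\mathcal C$ be the initial model, so that $\mathcal P_n$ is the free model on $n$ objects. Interpreting second-order multiplicative-additive linear logic in it gives the translation promised in Section 1. Each second-order formula becomes an expression in the multiplicative connectives and finite limits and colimits, and $\beta\eta$-equal proofs become equal morphisms. By Corollary 9.2, that one expression computes the meaning of the formula in every model.

**Remark 9.4.** Like Pitts' quantifiers, ours satisfy laws beyond those of second-order logic. For instance, Theorem 6.3 with $I=\emptyset$ says that in the closed doctrine $\forall$ preserves tensor products and $\kappa$-colimits. We do not claim that the models are relationally parametric, or that an element of $\forall p.B$ is determined by its instances at objects of $\mathcal C$. Neither property is used in the obstruction of Proposition 3.1.

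**Example 9.5.** We compute some quantifiers in the closed doctrine. The empty context gives $\forall p.\,p=0$. For the context $(p)$, Lemma 6.2 gives $\Lambda=0$ and $L_I=h^\top$. So $\exists p.\,p=\top$, and Theorem 6.3(b) gives
$$\forall p.\,(p\multimap p)\;\cong\;\mathbf 1+(\top\multimap0).$$
The second summand accounts for proofs that discard $p$ and derive a contradiction.

For the context $(A\multimap p)$ with $A$ constant, $L_I$ is the pushout of $A\cdot h^p\leftarrow A\cdot h^\top\to h^\top$. Evaluating at $p$, we find
$$\forall p.\,\big((A\multimap p)\multimap p\big)\;\cong\;A+(\top\multimap0).$$
In sets and in vector spaces $\top\multimap0\cong0$, so these types are $\mathbf 1$ and $A$.

In vector spaces over $k$, the resolution of $(p,\dots,p)$ is zero. Theorem 6.3(b) and (c) then show that $\forall p.\,(p^{\otimes n}\multimap p^{\otimes n})$ is the group algebra $k[S_n]$.

**Example 9.6.** Although Proposition 3.1 excludes the usual exponential, any modality definable from the operations of the doctrine is allowed. If $\kappa>\omega$, one such modality is
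$$!A=\prod_{n\ge0}A^{\otimes n}.$$
It is a lax symmetric monoidal functor on each $\mathcal P_m$, its projections are monoidal natural transformations, and substitution preserves it. These data interpret the soft promotion and multiplexing rules of soft linear logic, and their reductions [Laf04]; see [Red07] for the categorical semantics of this logic. Thus every countably complete and cocomplete closed symmetric monoidal category is the category of closed types of a model of second-order intuitionistic soft linear logic.

We end with some categories to which Corollary 9.2 applies. The following are closed models, and hence model intuitionistic linear polymorphism.

- Sets, finite sets, and any elementary topos, with the cartesian product.
- Modules, and chain complexes of modules, over any commutative ring.
- Pointed sets, and pointed compactly generated spaces, with the smash product.
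- Banach spaces and contractions, with the projective tensor product.

The following are classical models, and hence model classical linear polymorphism.

- Finite-dimensional vector spaces, and finite-dimensional representations of any group.
- Complete lattices, or finite lattices, with join-preserving maps.
- The Chu construction on any object of any closed model.
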